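\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\win}{w^{\mathrm{in}}}
\newcommand{\wout}{w^{\mathrm{out}}}
\newcommand{\ul}{\underline}

\title{Uniqueness and Stability of Maximizers of Bi-Free Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
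In this paper, the equality case of the Katsimpas--Skoufranis inequality $\chi^*(\{x,x^*\}\sqcup\{y,y^*\})\le 2\chi^*(X\sqcup Y)$ is determined whenever $X$ and $Y$ commute and have finite entropy. The maximizer exists and is unique in distribution, and the entropy deficit controls every bi-free cumulant with the optimal exponent. A sharp bound for arbitrary pairs is also obtained, and additivity of entropy over bi-partite systems is shown to imply bi-freeness. Examples show that uniqueness fails without commutation, and that it fails for the bi-free Fisher information even with commutation.
\end{abstract}

\maketitle

\section{Introduction}

Voiculescu's non-microstate free entropy $\chi^*$ and free Fisher information $\Phi^*$ from \cite{V5} detect freeness: by \cite{V6}, two tuples in a tracial von Neumann algebra are free if their Fisher information is finite and additive. Nica, Shlyakhtenko, and Speicher showed in \cite{NSS1} that R-diagonal elements minimize $\Phi^*(x,x^*)$ and maximize $\chi^*(x,x^*)$ when the distribution of $x^*x$ is prescribed, and they proved converses of this kind in \cite{NSS2}. These converses use the liberation gradient and rely on the trace.

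In bi-free probability \cite{V14} the state is rarely a trace. Charlesworth and Skoufranis defined the bi-free versions of $\chi^*$ and $\Phi^*$ in \cite{CS}, and raised in Section 8 of that paper the question of whether additivity of $\Phi^*$ implies bi-freeness. Katsimpas and Skoufranis then extended the results of \cite{NSS1} as follows. To elements $x,y$ of a C$^*$-non-commutative probability space $(\A,\varphi)$ they associate the self-adjoint pair
\[
X = x\otimes E_{1,2}\otimes I_2 + x^*\otimes E_{2,1}\otimes I_2,\qquad Y = y\otimes I_2\otimes E_{1,2} + y^*\otimes I_2\otimes E_{2,1}
\]
in $\A\otimes M_2(\bC)\otimes M_2(\bC)^{\mathrm{op}}$, with the state $\tau_2(T\otimes b_1\otimes b_2)=\varphi(T)\tr_2(b_1b_2)$. Call $(x,y)$ \emph{balanced} if $x^*x$ has the distribution of $xx^*$ and $y^*y$ has that of $yy^*$. The main theorem of \cite{KS} states that balanced pairs satisfy
\begin{equation}\label{eq:KS}
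\chi^*(\{x,x^*\}\sqcup\{y,y^*\})\le 2\chi^*(X\sqcup Y),
\end{equation}
with equality if $(x,y)$ is bi-R-diagonal and alternating adjoint flipping (these terms are recalled in Section \ref{sec:alt}). No converse is given there, and the converse for Fisher information is explicitly left open in \cite[Remark 9.7]{KS}.

Our main result is the converse for entropy, in a quantitative form. Below, $\kappa_{x,y}(w)$ is the bi-free cumulant of a word $w$ in $x,x^*,y,y^*$, and \emph{bi-partite} means that the left and right variables commute in distribution. In particular, $(X,Y)$ is bi-partite if $x$ commutes with $y$ and $y^*$. No traciality is assumed.

\begin{maintheorem}\label{thm:main}
Let $(x,y)$ be balanced with $\|x\|,\|y\|\le M$, where $M>0$.
\begin{enumerate}[(i)]
\item Up to $*$-distribution, exactly one bi-R-diagonal, alternating adjoint flipping pair $(x_0,y_0)$ has an associated self-adjoint pair with the distribution of $(X,Y)$. Its entropy is $2\chi^*(X\sqcup Y)$.
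\item If $(X,Y)$ is bi-partite, then every word $w$ of length $n\ge1$ satisfies
\[
\chi^*(\{x,x^*\}\sqcup\{y,y^*\})+\frac{|\kappa_{x,y}(w)-\kappa_{x_0,y_0}(w)|^2}{(4\cdot10^7M)^{2n}}\le 2\chi^*(X\sqcup Y).
\]
If also $\chi^*(X\sqcup Y)>-\infty$, then equality holds in \eqref{eq:KS} if and only if $(x,y)$ is bi-R-diagonal and alternating adjoint flipping.
\end{enumerate}
\end{maintheorem}

Inequality \eqref{eq:KS} is false for unbalanced pairs (Example \ref{ex:balance}). The following bound holds for all pairs, and for balanced pairs it is at least as strong as \eqref{eq:KS}.

\begin{maintheorem}\label{thm:general}
Let $x,y\in\A$ be arbitrary with $\|x\|,\|y\|\le M$, where $M>0$. Up to $*$-distribution, exactly one bi-R-diagonal pair $(x^\circ,y^\circ)$ has the same alternating moments as $(x,y)$, and
\[
\chi^*(\{x,x^*\}\sqcup\{y,y^*\})\le\chi^*(\{x^\circ,(x^\circ)^*\}\sqcup\{y^\circ,(y^\circ)^*\}).
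\]
If $(x^\circ,y^\circ)$ is bi-partite, as it is whenever $(x,y)$ is, then $|\kappa_{x,y}(w)-\kappa_{x^\circ,y^\circ}(w)|^2/(4\cdot10^7M)^{2n}$ may be added to the left-hand side for any word $w$ of length $n\geq 1$. In that case, if the right-hand side is finite, equality holds if and only if $(x,y)$ is bi-R-diagonal.
\end{maintheorem}

The exponent $2$ in Theorem \ref{thm:main} is optimal (Remark \ref{rem:optimal}); the constant has not been optimized. The bi-partite hypothesis cannot be dropped (Example \ref{ex:commute}), and we do not classify the maximizers in its absence. For the Fisher information, both the converse left open in \cite{KS} and the additivity question of \cite{CS} have negative answers, even for commuting variables (Example \ref{ex:fisher}). For entropy, the additivity question has a positive answer for bi-partite systems (Theorem \ref{thm:additive}).

Entropy behaves better than Fisher information because it records the whole bi-free heat flow. We show that at large times the conjugate variables of a bi-partite system are convergent power series with almost linear form, and that such series determine the distribution in a stable way. Several ingredients have precedents. The operators $T_j$ of Section \ref{sec:series} are a version of Voiculescu's canonical random variables and of their two-faced analogues in \cite{MN,CNS}. The stability argument is modelled on the uniqueness proof for Schwinger--Dyson equations in \cite{GMS}. In the tracial free setting, a cumulant expansion in the higher-order conjugate variables of \cite{V5} was used in \cite[Proposition 3.2]{O} (see also \cite{J}) to bound Fisher information from above at large times; here a relation of that type is solved for the conjugate variables. The projection arguments of Section \ref{sec:fisher} are scalar forms of those in \cite{NSS1,KS}.

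The paper is organized as follows. Section \ref{sec:prelim} fixes notation, and Section \ref{sec:series} contains the large-time analysis. Section \ref{sec:alt} studies alternating moments, which are used in Section \ref{sec:fisher} to express deficits of Fisher information as squared distances. Theorems \ref{thm:main} and \ref{thm:general} are proved in Section \ref{sec:entropy}. Section \ref{sec:examples} contains the counterexamples, and Section \ref{sec:other} treats additivity.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Systems and Bi-Free Cumulants}
Fix an alphabet of $N$ letters, each designated left or right, with an involution $i\mapsto i^*$ that preserves sides. A \emph{system} is a family $z=(z_i)$ in a C$^*$-non-commutative probability space with $z_{i^*}=z_i^*$. A pair $(x,y)$ is regarded as a system on four distinct letters $x,x^*$ (left) and $y,y^*$ (right), and $(X,Y)$ as a system on two self-adjoint letters.

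A word $w$ has length $|w|$, adjoint $w^*$, value $w(z)$, and moment $\varphi_z(w)=\varphi(w(z))$. Let $\Omega$ be the GNS vector, let $L_2(z)$ be the closed span of the vectors $w(z)\Omega$, and write $\varphi(\zeta)=\langle\zeta,\Omega\rangle$ for a vector $\zeta$. The \emph{class} $[w]$ is the pair formed by the subword of left letters and the subword of right letters of $w$. The system is \emph{bi-partite} if $\varphi_z(w)$ depends only on $[w]$; equivalently, its left and right variables commute on $L_2(z)$.

The \emph{$\chi$-order} reads the left letters of a word from first to last and then the right letters from last to first. The bi-free cumulant $\kappa_z(w)$ is obtained from the moments of the subwords of $w$ by M\"obius inversion over the partitions that are non-crossing in this order. Thus $\kappa_z(w)$ depends only on $[w]$ if $z$ is bi-partite. Bi-freeness is equivalent to the vanishing of mixed cumulants \cite{CNS}. Bi-free copies of systems are realized through the left and right representations on a free product of pointed Hilbert spaces. There, a left and a right operator from different factors commute. If they come from the same factor $H$, their commutator is the original commutator on $H$ and is zero on $H^\perp$ \cite[Section 1]{V14}.

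As in \cite{CS}, a vector $\zeta$ may be appended as a last entry, lying between the left and right letters in the $\chi$-order. We denote the resulting cumulant by $\kappa_z(w;\zeta)$. Then $\kappa_z(w;z_j\Omega)=\kappa_z(wj)$ and $\kappa_z(w;\Omega)=\delta_{w,\emptyset}$. There are at most $4^n$ non-crossing partitions of $n+1$ points, and their M\"obius function is bounded by $4^n$. Hence
\begin{equation}\label{eq:bound}
|\kappa_z(w;\zeta)|\le(16M)^{|w|}\|\zeta\|\qquad\text{if }\|z_i\|\le M\text{ for all }i.
\end{equation}

Given a letter $j$ and a word $w$, list the letters of $w$ on the side of $j$ from last to first, followed by the letters on the other side from first to last. For $0\le k\le|w|$, let $w^{(k)}$ be the subword of $w$ occupying the first $k$ listed positions, and let $w_{(k)}$ be the complementary subword. For fixed $j$ and $k$, the class $[w]$ determines the pair $([w^{(k)}],[w_{(k)}])$ and is determined by it.

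\begin{lemma}\label{lem:product}
For every word $w$, letter $j$, and $\zeta\in L_2(z)$,
\[
\kappa_z(w;z_j\zeta)=\kappa_z(wj;\zeta)+\sum_{k=0}^{|w|}\kappa_z(w^{(k)}j)\,\kappa_z(w_{(k)};\zeta).
\]
\end{lemma}
\begin{proof}
The entries $j$ and $\zeta$ are neighbours in the $\chi$-order. By the formula for cumulants with a product as an entry (\cite[Theorem 11.12]{NS}, \cite[Proposition 4.16]{KS}), the left-hand side is the sum over the one-block partition and the two-block non-crossing partitions that separate $j$ from $\zeta$. In the latter, the block of $j$ is a cyclic interval starting at $j$ and running away from $\zeta$. It meets the letters of $w$ in the listed order.
\end{proof}

\subsection*{Bi-Free Fisher Information and Entropy}
The \emph{conjugate variable} of $z_i$ is the unique $\xi_i\in L_2(z)$, if it exists, with $\kappa_z(w;\xi_i)=\delta_{w,i}$ for all words $w$. By the moment-cumulant formula (see \cite[Theorem 5.4]{KS}), this is equivalent to
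\begin{equation}\label{eq:conj}
\varphi(w(z)\xi_i)=D_i(w):=\sum\varphi_z(\wout)\,\varphi_z(\win)\qquad\text{for all }w.
\end{equation}
The sum runs over the occurrences of $i$ in $w$. The word $\win$ consists of the later letters on the side of $i$, and $\wout$ is what remains after deleting $\win$ and the occurrence. One sets $\Phi^*(z)=\sum_i\|\xi_i\|^2$, or $\Phi^*(z)=\infty$ if some $\xi_i$ does not exist. Note that $\Phi^*(\lambda z)=\lambda^{-2}\Phi^*(z)$ for $\lambda>0$.

Let $c$ be a system, bi-free from $z$, whose only non-zero cumulants are $\kappa_c(jj^*)=1$. Its variables are semicircular or circular of norm $2$, and we use one free product factor for each set $\{j,j^*\}$. Put $z^t=z+\sqrt t\,c$. For $t>0$, the conjugate variable of $z_i^t$ exists and is the projection of $t^{-1/2}c_{i^*}\Omega$ onto $L_2(z^t)$. The entropy is
\[
\chi^*(z)=\frac N2\ln(2\pi e)+\frac12\int_0^\infty\left(\frac N{1+t}-\Phi^*(z^t)\right)dt.
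\]
The function $t\mapsto\Phi^*(z^t)$ is decreasing and at least $N^2/(V+Nt)$, where $V=\sum_i\varphi(z_i^*z_i)$; see \cite[Theorem 5.15]{CS} and \cite[Remark 10.2]{KS}. So the entropy is well defined and
\begin{equation}\label{eq:gauss}
-\infty\le\chi^*(z)\le\tfrac N2\ln(2\pi eV/N).
\end{equation}

Only the cumulants $\kappa_{z^t}(jj^*)$ depend on $t$. Differentiating the moment-cumulant formula therefore gives
\begin{equation}\label{eq:heat}
\frac d{dt}\varphi_{z^t}(w)=\sum\varphi_{z^t}(\wout)\,\varphi_{z^t}(\win).
\end{equation}
This sum runs over the pairs of positions of $w$ that carry mutually adjoint letters. Here $\win$ consists of the letters on their side strictly between them, and $\wout$ is what remains after deleting $\win$ and the pair. By induction on $|w|$, equation \eqref{eq:heat} determines the moments of $z^t$ from those of $z$.

\section{Bi-Free Conjugate Variables at Large Times}\label{sec:series}

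Let $\E$ be the Banach space of functions on words, and let $\P$ be the Banach algebra of non-commutative power series $f=\sum_w a_w w$, with the norms
\[
\|F\|_\E=\sum_{n\ge0}100^{-n}\max_{|w|=n}|F(w)|\qquad\text{and}\qquad\|f\|_\P=\sum_w|a_w|\,250^{|w|}.
\]
Write $\one_v\in\E$ for the indicator function of a class $v$. A family $(f_i)$ in $\P$ is \emph{admissible} if $\|f_i-i^*\|_\P\le1$ for every letter $i$.

Let $g$ be a system with $\|g_i\|\le3$. By \eqref{eq:bound}, the formula $\Gamma_g\zeta=\kappa_g(\,\cdot\,;\zeta)$ defines a map $\Gamma_g:L_2(g)\to\E$ of norm at most $2$. Define operators on $\E$ by
\[
(T^g_jF)(w)=F(wj)+\sum_{k=0}^{|w|}\kappa_g(w^{(k)}j)F(w_{(k)}).
\]
The first term has norm at most $100\|F\|_\E$. The second is dominated by a convolution and has norm at most $\|\Gamma_g(g_j\Omega)\|_\E\|F\|_\E$. Hence, if $g'$ is another such system,
\begin{equation}\label{eq:T}
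\|T_j^g\|\le106\qquad\text{and}\qquad\|T_j^g-T_j^{g'}\|\le\|\Gamma_g(g_j\Omega)-\Gamma_{g'}(g_j'\Omega)\|_\E.
\end{equation}
Lemma \ref{lem:product} says that $\Gamma_gg_j=T_j^g\Gamma_g$. Since $\Gamma_g\Omega=\one_\emptyset$, it follows that
\begin{equation}\label{eq:intertwine}
\Gamma_g(f(g)\Omega)=f(T^g)\one_\emptyset\qquad\text{for all }f\in\P.
\end{equation}

\begin{proposition}\label{prop:series}
Let $z$ be bi-partite with $\|z_i\|\le M$, let $t\ge t_0:=(32000NM)^2$, and put $g=t^{-1/2}z^t$. Then there is an admissible family $(f_i)$ such that $f_i(g)\Omega$ is the conjugate variable of $g_i$ for every $i$.
\end{proposition}
\begin{proof}
Put $\epsilon=Mt^{-1/2}\le(32000N)^{-1}$. Then $\|g_i\|\le3$ and $\kappa_g(wj)=\delta_{w,j^*}+t^{-(|w|+1)/2}\kappa_z(wj)$. Thus, for every class $v$,
\begin{equation}\label{eq:ladder}
T_j^g\one_v=\one_{vj^*}+\one_{v/j}+\sum_ue_j(u,v)\one_u.
\end{equation}
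Here $v/j$ is the class with $(v/j)j=v$, and its term is omitted if there is no such class. The sum runs over the classes $u$ with $k=|u|-|v|\ge0$, and
\[
e_j(u,v)=t^{-(k+1)/2}\kappa_z(w^{(k)}j)\,\one_v(w_{(k)})\qquad\text{for any word }w\text{ with }[w]=u.
\]
This is independent of $w$ because $z$ is bi-partite. For given $j$, $v$, and $k$, at most $N^k$ of these coefficients are non-zero, since $u$ is then determined by $[w^{(k)}]$. By \eqref{eq:bound}, each has modulus at most $\epsilon(16\epsilon)^k$. Hence
\begin{equation}\label{eq:small}
\sum_u|e_j(u,v)|\,1000^{|u|}\le\epsilon\,1000^{|v|}\sum_{k\ge0}(16000N\epsilon)^k\le2\epsilon\,1000^{|v|}.
\end{equation}

Fix one factorization $vj^*$ of each non-empty class. Given a Banach space, operators $T_j$ on it of norm at most $250$, and a unit vector $b_\emptyset$, consider the equations
\begin{equation}\label{eq:fixed}
b_{vj^*}=T_jb_v-b_{v/j}-\sum_ue_j(u,v)b_u,
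\end{equation}
one for each non-empty class. The right-hand sides define a map on the families $(b_v)$ with the given $b_\emptyset$ for which the norm $\sup_v1000^{-|v|}\|b_v\|$ is finite. By \eqref{eq:small}, this map preserves the unit ball and has Lipschitz constant at most $\frac14+10^{-6}+\frac{2\epsilon}{1000}<\frac12$. So \eqref{eq:fixed} has exactly one solution of finite norm, and it satisfies $\|b_v\|\le1000^{|v|}$.

First apply this in $\P$, with $T_j$ the left multiplication by the letter $j$ and $b_\emptyset=1$. Call the solution $(f_v)$. Next apply it in $\E$, with $T_j=T_j^g$ and $b_\emptyset=\one_\emptyset$. The family $(f_v(T^g)\one_\emptyset)$ is a solution of finite norm, and by \eqref{eq:ladder} so is $(\one_v)$. The two families coincide, so \eqref{eq:intertwine} gives $\Gamma_g(f_v(g)\Omega)=\one_v$. For a single letter $v=i$, this says that $f_i(g)\Omega$ is the conjugate variable of $g_i$. Finally, the equation for this class reads $f_i=i^*-\sum_ue_{i^*}(u,\emptyset)f_u$. Thus $\|f_i-i^*\|_\P\le2\epsilon\leq 1$ by \eqref{eq:small}.
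\end{proof}

\begin{remark}
The proof uses only that $\kappa_z(wj)$ depends on $w$ through $[w]$. This also holds for every bi-free central limit distribution, commuting or not. The bi-partite hypotheses in our theorems may be weakened accordingly.
\end{remark}

The next result requires no commutation.

\begin{proposition}\label{prop:stable}
Let $g$ and $g'$ be systems with $\|g_i\|,\|g'_i\|\le3$, and let $(f_i)$ be admissible. Suppose that $g$ has conjugate variables $\xi_i$ and that $g'$ has conjugate variables $f_i(g')\Omega$. Put $\theta=\max_i\|\xi_i-f_i(g)\Omega\|$. Then every non-empty word $w$ satisfies
\[
|\kappa_g(w)-\kappa_{g'}(w)|\le4\cdot100^{|w|-1}\theta.
\]
\end{proposition}
\begin{proof}
Let $d=\max_j\|\Gamma_g(g_j\Omega)-\Gamma_{g'}(g'_j\Omega)\|_\E$, which is finite, and let $q_i=f_i-i^*$. Since $\Gamma_g\xi_i=\one_i=\Gamma_{g'}(f_i(g')\Omega)$, equation \eqref{eq:intertwine} gives
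\[
\Gamma_g(g_{i^*}\Omega)-\Gamma_{g'}(g'_{i^*}\Omega)=\Gamma_g\big(f_i(g)\Omega-\xi_i\big)-\big(q_i(T^g)-q_i(T^{g'})\big)\one_\emptyset.
\]
For a word $u$ of length $m$, telescoping and \eqref{eq:T} give $\|u(T^g)-u(T^{g'})\|\le m\,106^{m-1}d\le\frac12250^md$. Hence $d\le2\theta+\frac12d$, so $d\le4\theta$. The claim follows because $\Gamma_g(g_j\Omega)(u)=\kappa_g(uj)$.
\end{proof}

Integrating over large times gives the criterion used in all three theorems.

\begin{lemma}\label{lem:criterion}
Let $z$ and $z'$ be systems with $\|z_i\|,\|z_i'\|\le M$ and $\Phi^*(z^t)\ge\Phi^*((z')^t)$ for all $t>0$. For $t\ge t_0$, put $g=t^{-1/2}z^t$ and $g'=t^{-1/2}(z')^t$, and let $\xi_i$ be the conjugate variables of $g$. Suppose that for each such $t$ there is an admissible family $(f_i)$ such that the vectors $f_i(g')\Omega$ are the conjugate variables of $g'$ and
\begin{equation}\label{eq:pyth}
\Phi^*(g)=\Phi^*(g')+\sum_i\|\xi_i-f_i(g)\Omega\|^2.
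\end{equation}
Then every word $w$ of length $n\ge1$ satisfies
\[
\chi^*(z)+\frac{|\kappa_z(w)-\kappa_{z'}(w)|^2}{(10^7NM)^{2n}}\le\chi^*(z').
\]
\end{lemma}
\begin{proof}
We may assume that $\chi^*(z)>-\infty$. Put $a=|\kappa_z(w)-\kappa_{z'}(w)|$, so that $|\kappa_g(w)-\kappa_{g'}(w)|=t^{-n/2}a$. By \eqref{eq:pyth} and Proposition \ref{prop:stable}, for $t\ge t_0$,
\[
\Phi^*(z^t)-\Phi^*((z')^t)=t^{-1}\big(\Phi^*(g)-\Phi^*(g')\big)\ge100^{-2n}t^{-n-1}a^2.
\]
The left-hand side is non-negative for all $t>0$, and half its integral is $\chi^*(z')-\chi^*(z)$. This difference is therefore at least $a^2/\big(2n(3.2\cdot10^6NM)^{2n}\big)$. It remains to note that $2n\le(10/3.2)^{2n}$.
\end{proof}

\section{Alternating Moments and Bi-R-Diagonal Pairs}\label{sec:alt}

We now work with the four letters $x,x^*,y,y^*$. A word is \emph{alternating} if it has even length and its starred and unstarred letters alternate in the $\chi$-order. The \emph{flip} $\widetilde w$ of a word exchanges $x\leftrightarrow x^*$ and $y\leftrightarrow y^*$ without changing the order. A pair $z=(x,y)$ is \emph{bi-R-diagonal} if $\kappa_z(w)=0$ for all non-alternating $w$. It is \emph{alternating adjoint flipping} if $\varphi_z(w)=\varphi_z(\widetilde w)$ for all alternating $w$. Being balanced is the same condition restricted to one-sided words.

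Let $\ul w$ be the word obtained by replacing $x,x^*$ with $X$ and $y,y^*$ with $Y$. By \cite[Section 9]{KS}, the associated pair $Z=(X,Y)$ has vanishing odd moments, and
\begin{equation}\label{eq:assoc}
\varphi_Z(\ul w)=\tfrac12\big(\varphi_z(w)+\varphi_z(\widetilde w)\big)\qquad\text{for alternating }w.
\end{equation}

To keep track of the $\chi$-order, consider the graph with vertices $(p,q)\in\{1,2\}^2$ and arrows
\[
x:(2,q)\to(1,q),\qquad x^*:(1,q)\to(2,q),\qquad y:(p,1)\to(p,2),\qquad y^*:(p,2)\to(p,1).
\]
A word is a \emph{path} from $o$ to $o'$ if its letters, read from last to first, are consecutive arrows leading from $o$ to $o'$. Left letters involve only the row $p$ and right letters only the column $q$, so this depends only on the class of the word. The alternating words are exactly the paths between diagonal vertices. Indeed, both conditions say that the left and right subwords alternate, that their lengths have equal parity, and that, if both are non-empty, exactly one of them ends with a starred letter.

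Let $\W_o$ be the set of paths from a diagonal vertex to $o$. Its set of adjoints $\W_o^*$ consists of the paths from $o$ to a diagonal vertex. Let $K_o(z)$ be the closed span of $\{w(z)\Omega\mid w\in\W_o\}$. Put $o(x)=o(y)=(2,1)$ and $o(x^*)=o(y^*)=(1,2)$, so that $i\in\W^*_{o(i)}$ for each letter $i$.

\begin{lemma}\label{lem:exist}
For every pair $z$ there is a bi-R-diagonal pair $z^\circ$ with the same alternating moments, and it is unique in $*$-distribution. It may be chosen with $\|z^\circ_i\|\le\|z_i\|$, and it is bi-partite if $z$ is.
\end{lemma}
\begin{proof}
Uniqueness follows by induction from the moment-cumulant formula. For existence, form the free product of $L_2(z)$ and $\ell_2(\mathbb Z)$, and let $u_\ell$ and $u_r$ be the left and right copies of the bilateral shift. Then $(u_\ell,u_r)$ is a bi-Haar unitary pair that is $*$-bi-free from $(x,y)$. By \cite[Sections 2 and 3]{K}, bi-Haar unitary pairs are bi-R-diagonal, and $(a a',b'b)$ is bi-R-diagonal whenever $(a,b)$ is bi-R-diagonal and $*$-bi-free from $(a',b')$. So $z^\circ=(u_\ell x,yu_r)$ is bi-R-diagonal.

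The unitary $u_\ell$ commutes with $y$, $y^*$, and $u_r$, while $u_r$ commutes with $x$ and $x^*$. Put $U_{(2,2)}=1$, $U_{(1,2)}=u_\ell$, $U_{(2,1)}=u_r^*$, and $U_{(1,1)}=u_\ell u_r^*$. Then $z^\circ_j=U_{o'}z_jU_o^*$ for every arrow $j:o\to o'$. Hence $w(z^\circ)=U_{o'}w(z)U_o^*$ for every path $w$ from $o$ to $o'$. Both $U_{(1,1)}$ and $U_{(2,2)}$ fix $\Omega$, so the alternating moments agree. The remaining claims follow from the construction.
\end{proof}

Part of the next lemma is contained in \cite[Lemmas 10.4 and 10.5]{KS}.

\begin{lemma}\label{lem:flow}
Let $z$ be a pair and let $t>0$. Then $(z^t)^\circ$ and $(z^\circ)^t$ have the same $*$-distribution. Being bi-R-diagonal, alternating adjoint flipping, or balanced passes from $z$ to $z^t$. If $z$ is balanced, then the self-adjoint pair associated with $z^t$ has the distribution of $Z^t$.
\end{lemma}
\begin{proof}
Bi-R-diagonality is preserved because the words $jj^*$ are alternating. If $w$ is alternating in \eqref{eq:heat}, then $\wout$ is alternating and $\win$ is one-sided and alternating. So the alternating moments satisfy a closed system of equations, and so do the one-sided alternating moments. Both systems are symmetric under the flip. This proves the first two assertions.

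For the last one, average \eqref{eq:heat} over $w$ and $\widetilde w$. Since $z^t$ is balanced, $\win$ and its flip have the same moment. By \eqref{eq:assoc}, the moments of the pair associated with $z^t$ then satisfy \eqref{eq:heat} for the alphabet $\{X,Y\}$; the additional terms of that equation contain an odd moment and vanish. The initial values are the moments of $Z$.
\end{proof}

\begin{lemma}\label{lem:paths}
Let $j:o\to o'$ be an arrow and let $w$ be a word. Suppose that $wj\in\W_o^*$, or that for some $k$ the word $w^{(k)}j$ is alternating and $w_{(k)}\in\W_o^*$. Then $w\in\W_{o'}^*$.
\end{lemma}
\begin{proof}
The first case is clear. In the second, suppose that $j$ is a left letter, with $o=(p,q)$ and $o'=(p',q)$; right letters are treated in the same way. The path $w^{(k)}j$ starts at $(p,p)$.

If $w^{(k)}$ has only left letters, then $w^{(k)}j$ returns to row $p$. So $w^{(k)}$ is a path from $o'$ to $o$, and $[w]=[w_{(k)}w^{(k)}]$. Otherwise $w_{(k)}$ has only right letters. It then leads from $(p,q)$ to $(p,p)$, and hence from $o'$ to $(p',p)$. The word $w^{(k)}$ leads from $(p',p)$ to a diagonal vertex, and $[w]=[w^{(k)}w_{(k)}]$. In both cases $w\in\W^*_{o'}$.
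\end{proof}

\begin{lemma}\label{lem:test}
Let $z$ be bi-R-diagonal, let $i$ be a letter, and let $\zeta\in K_{o(i)}(z)$. If $\varphi(w(z)\zeta)=D_i(w)$ for all $w\in\W_{o(i)}^*$, then $\zeta$ is the conjugate variable of $z_i$.
\end{lemma}
\begin{proof}
By Lemmas \ref{lem:product} and \ref{lem:paths} and induction on the length of $v\in\W_o$, we have $\kappa_z(w;v(z)\Omega)=0$ unless $w\in\W_o^*$. By continuity, $\kappa_z(w;\zeta)=0=\delta_{w,i}$ for all $w\notin\W_{o(i)}^*$. Now let $w\in\W_{o(i)}^*$, and suppose that $\kappa_z(w';\zeta)=\delta_{w',i}$ for all shorter words $w'$. The moment-cumulant formula then gives $\kappa_z(w;\zeta)-\delta_{w,i}=\varphi(w(z)\zeta)-D_i(w)=0$.
\end{proof}

\begin{lemma}\label{lem:support}
If the system in Proposition \ref{prop:series} is a bi-R-diagonal pair, then the series $f_i$ constructed there is supported on $\W_{o(i)}$.
\end{lemma}
\begin{proof}
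Consider the families $(b_v)$ in $\P$ with $b_\emptyset=1$ such that $b_v$ is supported on $\W_o$ whenever $v\in\W_o^*$. They form a non-empty closed set, so it suffices to show that this set is preserved by the contraction \eqref{eq:fixed}. Let $vj^*\in\W_o^*$, with $j^*:o\to o'$. Then $v\in\W^*_{o'}$, so $jb_v$ is supported on $\W_o$. Lemma \ref{lem:paths}, applied to $j:o'\to o$, shows that $v/j$ and every $u$ with $e_j(u,v)\ne0$ lie in $\W_o^*$. So the other terms are also supported on $\W_o$.
\end{proof}

\section{Minimizing Bi-Free Fisher Information}\label{sec:fisher}

In this section, two differences of Fisher informations are written in the form \eqref{eq:pyth}. We use the following observation. If $w\in\W^*_{o(i)}$, then in every term of $D_i(w)$ the word $\wout$ is alternating and the word $\win$ is one-sided and alternating. For instance, if $i=x$, then $w$ starts at $(2,1)$ and each occurrence of $x$ leaves row $2$. So $\win$ leads from row $2$ to row $2$, and $\wout$ is a path from $(1,1)$ to a diagonal vertex. The other letters are handled in the same way.

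\begin{proposition}\label{prop:general}
Let $z$ be a pair with conjugate variables $\xi_i$, and let $P_i$ be the projection onto $K_{o(i)}(z)$. The map $w(z)\Omega\mapsto w(z^\circ)\Omega$ for $w\in\W_{o(i)}$ extends to a unitary from $K_{o(i)}(z)$ onto $K_{o(i)}(z^\circ)$ that sends $P_i\xi_i$ to the conjugate variable of $z_i^\circ$. In particular,
\[
\Phi^*(z)=\Phi^*(z^\circ)+\sum_i\|\xi_i-P_i\xi_i\|^2.
\]
\end{proposition}
\begin{proof}
The word $v^*w$ is alternating for $v,w\in\W_{o(i)}$, so the map preserves inner products. For $w\in\W^*_{o(i)}$ we have $\varphi(w(z)P_i\xi_i)=D_i(w)$. By the observation above, $D_i(w)$ has the same value for $z$ and for $z^\circ$. So Lemma \ref{lem:test} applies to the image of $P_i\xi_i$.
\end{proof}

The map $w\mapsto\ul w$ is a bijection from $\W_{(2,1)}$ onto the odd words in $X$ and $Y$, and likewise from $\W^*_{(2,1)}$. The flip exchanges $\W_{(2,1)}$ and $\W_{(1,2)}$. Let $H_{\mathrm{odd}}\subseteq L_2(Z)$ be the closed span of the odd words; it is orthogonal to the even words. By \eqref{eq:assoc}, the formula
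\[
J(\ul w(Z)\Omega)=\big(w(z)\Omega,\widetilde w(z)\Omega\big),\qquad w\in\W_{(2,1)},
\]
defines a map $J:H_{\mathrm{odd}}\to L_2(z)\oplus L_2(z)$ such that $J/\sqrt2$ is an isometry. The functionals $D_X$ and $D_Y$ vanish on even words. Hence the conjugate variables $\Xi_X$ and $\Xi_Y$ of $Z$ lie in $H_{\mathrm{odd}}$ whenever they exist.

\begin{proposition}\label{prop:balanced}
Let $z$ be a balanced pair.
\begin{enumerate}[(i)]
\item If $\Phi^*(z)<\infty$, then $\Xi_X$ and $\Xi_Y$ exist and
\[
\Phi^*(z)=2\Phi^*(Z)+\|(\xi_x,\xi_{x^*})-J\Xi_X\|^2+\|(\xi_y,\xi_{y^*})-J\Xi_Y\|^2.
\]
\item If $z$ is bi-R-diagonal and alternating adjoint flipping and $\Phi^*(Z)<\infty$, then $J\Xi_X=(\xi_x,\xi_{x^*})$ and $J\Xi_Y=(\xi_y,\xi_{y^*})$. In particular, $\Phi^*(z)=2\Phi^*(Z)$.
\end{enumerate}
\end{proposition}
\begin{proof}
We treat $X$, as $Y$ is similar. Let $w\in\W^*_{(2,1)}$. An occurrence of $X$ contributes to $D_X(\ul w)$ only if it is followed by an even number of left letters. These are exactly the occurrences of $x$ in $w$, and of $x^*$ in $\widetilde w$. As $z$ is balanced, $\win$ and its flip have the same moment. So \eqref{eq:assoc} gives
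\begin{equation}\label{eq:D}
D_X(\ul w)=\tfrac12\big(D_x(w)+D_{x^*}(\widetilde w)\big).
\end{equation}

For (i), put $\Xi=\frac12J^*(\xi_x,\xi_{x^*})$. Then $\tau_2(\ul w(Z)\Xi)$ equals the right-hand side of \eqref{eq:D}. So $\Xi$ satisfies \eqref{eq:conj} for odd words. It does so for even words too, since both sides vanish. Thus $\Xi=\Xi_X$, and $J\Xi_X$ is the orthogonal projection of $(\xi_x,\xi_{x^*})$ onto the range of $J$. The identity follows from $\|J\Xi_X\|^2=2\|\Xi_X\|^2$.

For (ii), write $J\Xi_X=(\zeta,\zeta')\in K_{(2,1)}(z)\oplus K_{(1,2)}(z)$. For $v\in\W_{(2,1)}$, the flipping condition gives $\varphi_z(wv)=\varphi_z(\widetilde w\widetilde v)=\varphi_Z(\ul w\,\ul v)$. It also gives $D_x(w)=D_{x^*}(\widetilde w)$. By continuity and \eqref{eq:D},
\[
\varphi(w(z)\zeta)=\varphi(\widetilde w(z)\zeta')=D_X(\ul w)=D_x(w)=D_{x^*}(\widetilde w).
\]
Lemma \ref{lem:test} now shows that $\zeta=\xi_x$ and $\zeta'=\xi_{x^*}$.
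\end{proof}

\section{Maximizing Bi-Free Entropy}\label{sec:entropy}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $z=(x,y)$, and let $z'=z^\circ$ be given by Lemma \ref{lem:exist}. Lemma \ref{lem:flow} and Proposition \ref{prop:general} give $\Phi^*(z^t)\ge\Phi^*((z')^t)$ for all $t>0$. Hence $\chi^*(z)\le\chi^*(z')$.

Suppose that $z'$ is bi-partite. For $t\ge t_0$, let $g$ and $g'$ be as in Lemma \ref{lem:criterion}, so that $g'$ has the distribution of $g^\circ$. Proposition \ref{prop:series} and Lemma \ref{lem:support} provide an admissible family $(f_i)$, with $f_i$ supported on $\W_{o(i)}$, such that the vectors $f_i(g')\Omega$ are the conjugate variables of $g'$. The unitary of Proposition \ref{prop:general} sends both $f_i(g)\Omega$ and $P_i\xi_i$ to $f_i(g')\Omega$. So $P_i\xi_i=f_i(g)\Omega$, which gives \eqref{eq:pyth}. Lemma \ref{lem:criterion} with $N=4$ yields the quantitative bound.

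If the two entropies are finite and equal, this bound shows that $z$ and $z'$ have the same cumulants, so $z$ is bi-R-diagonal. The converse follows from uniqueness in Lemma \ref{lem:exist}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $z=(x,y)$. Regard $(X,Y)$ as a system on four letters, with $X^*=X$ and $Y^*=Y$, and let $z'=(x_0,y_0)$ be the bi-R-diagonal pair given by Lemma \ref{lem:exist}. Its norms are at most $M$, and $\varphi_{z'}(w)=\varphi_Z(\ul w)$ for all alternating $w$. Hence $z'$ is alternating adjoint flipping, and by \eqref{eq:assoc} its associated pair has the distribution of $Z$. Any pair with these two properties has the same alternating moments as $z'$, so uniqueness follows from Lemma \ref{lem:exist}. By Lemma \ref{lem:flow} and Proposition \ref{prop:balanced},
\[
\Phi^*(z^t)\ge2\Phi^*(Z^t)=\Phi^*((z')^t)\qquad\text{for all }t>0.
\]
In particular $\chi^*(z')=2\chi^*(Z)$, which proves (i).

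Suppose that $Z$ is bi-partite. For $t\ge(32000\cdot4M)^2$, let $g$ and $g'$ be as in Lemma \ref{lem:criterion}. Both are balanced, and both have associated pairs with the distribution of $G=t^{-1/2}Z^t$. By Proposition \ref{prop:series}, the conjugate variables of $G$ are $\Xi_X=F_X(G)\Omega$ and $\Xi_Y=F_Y(G)\Omega$ for an admissible family $(F_X,F_Y)$. These vectors lie in $H_{\mathrm{odd}}$, so we may delete all even words from $F_X$ and $F_Y$ without changing the vectors or losing admissibility.

Replace each remaining word $\ul w$ by its preimage $w\in\W_{(2,1)}$ to obtain series $f_x$ and $f_y$. Let $f_{x^*}$ and $f_{y^*}$ be their flips. The preimages of $X$ and $Y$ are $x^*$ and $y^*$, so $(f_i)$ is admissible. By construction,
\[
J\Xi_X=\big(f_x(g)\Omega,f_{x^*}(g)\Omega\big)\qquad\text{and}\qquad J\Xi_Y=\big(f_y(g)\Omega,f_{y^*}(g)\Omega\big),
\]
and the same formulas hold with $g'$ in place of $g$. Part (ii) of Proposition \ref{prop:balanced} shows that the vectors $f_i(g')\Omega$ are the conjugate variables of $g'$ and that $\Phi^*(g')=2\Phi^*(G)$. Part (i) then gives \eqref{eq:pyth}, and Lemma \ref{lem:criterion} yields the stated inequality.

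If $\chi^*(z)=2\chi^*(Z)>-\infty$, this inequality forces $z$ to have the $*$-distribution of $z'$. So $z$ is bi-R-diagonal and alternating adjoint flipping. The converse follows from (i).
\end{proof}

\begin{remark}\label{rem:optimal}
The exponent $2$ cannot be lowered. Let $z=(c_x+\lambda,c_y)$ with $0<\lambda<1$. This pair is balanced and bi-partite, and $\chi^*(z)=2\ln(2\pi e)$ because adding constants does not change conjugate variables. Since $\tau_2(X^2+Y^2)=2+\lambda^2$, inequality \eqref{eq:gauss} gives $2\chi^*(Z)-\chi^*(z)\le2\ln(1+\lambda^2/2)\le\lambda^2$. On the other hand, the cumulant of the one-letter word $x$ is $\lambda$ for $z$ and $0$ for $(x_0,y_0)$.
\end{remark}

\section{Necessity of the Hypotheses}\label{sec:examples}

\begin{example}[Inequality \eqref{eq:KS} fails for unbalanced pairs]\label{ex:balance}
Let $l_1$ and $l_2$ be the left creation operators of orthonormal vectors $e_1$ and $e_2$ on the full Fock space. Let $x=2l_1+l_2^*$, a generalized circular element as in \cite{Sh}, and let $y$ be a standard circular element in a second tensor factor. The non-zero cumulants of $z=(x,y)$ are $\kappa_z(x^*x)=4$ and $\kappa_z(xx^*)=\kappa_z(yy^*)=\kappa_z(y^*y)=1$. So the conjugate variables of $z^t$ are $z^t_{i^*}\Omega/\kappa_{z^t}(ii^*)$. Hence $\Phi^*(z^t)=\frac3{1+t}+\frac1{4+t}$, and $\chi^*(z)$ is finite.

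However, $x^*$ annihilates the vector $\sum_{k\ge0}(-\frac12)^k(e_1\otimes e_2)^{\otimes k}$, which is not orthogonal to $\Omega$. So the distributions of $xx^*$ and $X$ have an atom at $0$. For one variable, $\chi^*$ is the logarithmic energy up to an additive constant \cite{V5}, so $\chi^*(X)=-\infty$. Subadditivity \cite[Section 8]{KS} gives $\chi^*(X\sqcup Y)\le\chi^*(X)+\chi^*(Y)=-\infty$.
\end{example}

\begin{example}[Uniqueness fails without commutation]\label{ex:commute}
Let $a$ and $b$ be anticommuting self-adjoint unitaries in $(M_2(\bC),\tr_2)$. Let $\sigma$ be a system on any alphabet with letters on both sides, in which every left variable is $a$ and every right variable is $b$. Let $s>0$, let $i$ be a left letter, and let $j$ be a right letter. In the free product representation, $[\sigma_i^s,\sigma_j^s]=2abP$, where $P$ is the projection onto the factor $L_2(\sigma)$.

Applying this commutator to $\sigma_i^s\Omega$ and $\sigma_j^s\Omega$ gives $-2b\Omega$ and $2a\Omega$. So these vectors lie in $L_2(\sigma^s)$, and therefore so does $c_k\Omega$ for every letter $k$. The conjugate variables of $\sigma^s$ are thus $s^{-1/2}c_{k^*}\Omega$, and $\Phi^*(\sigma^s)=N/s$. As $(\sigma^1)^t$ has the distribution of $\sigma^{1+t}$, we obtain
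\begin{equation}\label{eq:pauli}
\chi^*(\sigma^1)=\tfrac N2\ln(2\pi e).
\end{equation}

Now take the four-letter alphabet and $z=\sigma^1=(a+c_x,b+c_y)$. The odd moments of $(a,b)$ vanish, so the self-adjoint pair associated with $\sigma$ has the distribution of $(a,b)$. By Lemma \ref{lem:flow}, $z$ is balanced and $Z$ has the distribution of the two-letter system $(a,b)^1$. So \eqref{eq:pauli} gives $\chi^*(z)=2\ln(2\pi e)=2\chi^*(Z)$. Yet $\kappa_z(xx)=1$, so $z$ is not bi-R-diagonal.
\end{example}

\begin{example}[The converses fail for Fisher information]\label{ex:fisher}
Let $\mu$ be the uniform probability measure on $[-2,-1]\cup[1,2]$. Its density is in $L_3$, so by \cite{V5} it has a conjugate variable $h\in L_2(\mu)$. That is,
\[
\int p\,h\,d\mu=\iint\frac{p(s)-p(s')}{s-s'}\,d\mu(s)\,d\mu(s')
\]
for all polynomials $p$, and hence for all $p\in C^1[-2,2]$. Apply this to a $C^1$ function that equals $p(s)/s$ for $|s|\ge1$. Since $\int s^{-1}d\mu=0$, we get
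\[
\int\frac{p(s)}s\,h(s)\,d\mu(s)=\iint\frac{p(s)-p(s')}{s-s'}\,\frac1s\,d\mu(s)\,d\mu(s').
\]
Let $A$ (left) and $B$ (right) be the coordinate functions for the probability measure $\big(1+\frac1{sr}\big)d\mu(s)\,d\mu(r)$, whose marginals are both $\mu$. The two displayed identities show that $h(A)$ satisfies \eqref{eq:conj} for the letter $A$. By symmetry, $h(B)$ does so for $B$. Therefore
\[
\Phi^*(A\sqcup B)=2\|h\|^2=\Phi^*(A)+\Phi^*(B)<\infty.
\]
But $\varphi(AB)=1$ and $\varphi(A)=\varphi(B)=0$, so $(A,1)$ and $(1,B)$ are not bi-free. Thus additivity of the bi-free Fisher information does not imply bi-freeness.

Next let $(x',y')=(u_\ell A,Bu_r)$, as in Lemma \ref{lem:exist}. This pair is bi-R-diagonal and alternating adjoint flipping. The odd moments of $(A,B)$ vanish, so its associated pair has the distribution of $(A,B)$. By Proposition \ref{prop:balanced}, its Fisher information is $4\|h\|^2$. Put $z=(x,y)=(x',(y')^*)$. This only relabels two letters, so $z$ is balanced and bi-partite with $\Phi^*(z)=4\|h\|^2$. It is not bi-R-diagonal, because $\kappa_z(xy)=\varphi(AB)=1$.

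We compute the alternating moments of $z$. If the left and right subwords have odd length, then the corresponding word in $(x',y')$ has unequal numbers of starred and unstarred letters, so its moment is $0$. The remaining alternating moments are
\[
\varphi\big((x^*x)^m(yy^*)^n\big)=\langle A^{2m}B^{2n}u_r\Omega,u_r\Omega\rangle,\qquad\varphi\big((xx^*)^m(y^*y)^n\big)=\langle A^{2m}B^{2n}u_\ell^*\Omega,u_\ell^*\Omega\rangle.
\]
Both equal $\varphi(A^{2m})\varphi(B^{2n})$, since $u_r\Omega$ and $u_\ell^*\Omega$ are unit vectors in the factor $\ell_2(\mathbb Z)$ orthogonal to $\Omega$. So $(X,Y)$ has distribution $\mu\otimes\mu$, and its conjugate variables are $h(X)$ and $h(Y)$. Hence $\Phi^*(z)=2\Phi^*(X\sqcup Y)<\infty$: the lower bound of \cite[Theorem 9.6]{KS} is attained by a pair that is not bi-R-diagonal.
\end{example}

\section{Other Results}\label{sec:other}

Lemma \ref{lem:criterion} also settles the additivity question for entropy.

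\begin{theorem}\label{thm:additive}
Let $z$ be a system on $N$ letters with $\|z_i\|\le M$ that is the disjoint union of bi-partite subsystems $z^{(1)},\dots,z^{(m)}$. If a word $w$ of length $n$ involves at least two of the subsystems, then
\[
\chi^*(z)+\frac{|\kappa_z(w)|^2}{(10^7NM)^{2n}}\le\sum_{k=1}^m\chi^*(z^{(k)}).
\]
If the sum is finite, then $\chi^*(z)$ equals it if and only if the subsystems are bi-free.
\end{theorem}
\begin{proof}
Let $z'$ consist of bi-free copies of the subsystems, so that $\kappa_{z'}(w)=0$. For $t>0$, the conjugate variable of $z_i^t$ within its own subsystem is the projection of its conjugate variable in $z^t$ onto the $L_2$-space of that subsystem. In $(z')^t$ the two conjugate variables coincide \cite[Proposition 4.3]{CS}. Hence $\chi^*(z')=\sum_k\chi^*(z^{(k)})$, and $\Phi^*(z^t)-\Phi^*((z')^t)$ is the sum of the squared distances from the conjugate variables of $z^t$ to these projections.

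For $t\geq t_0$, apply Proposition \ref{prop:series} to each subsystem. Together, the resulting series form an admissible family that satisfies the hypotheses of Lemma \ref{lem:criterion}. This proves the inequality. The last claim follows because bi-freeness is equivalent to the vanishing of mixed cumulants.
\end{proof}

Different subsystems are not required to commute, and one-sided systems are automatically bi-partite. So for any left tuple $\mathbf X$ and right tuple $\mathbf Y$, the equality $\chi^*(\mathbf X\sqcup\mathbf Y)=\chi^*(\mathbf X)+\chi^*(\mathbf Y)>-\infty$ forces $\mathbf X$ and $\mathbf Y$ to commute in distribution and to be classically independent.

The hypothesis on the subsystems cannot be dropped. In Example \ref{ex:commute}, take two left and two right self-adjoint letters. By \eqref{eq:pauli}, the entropy of $\sigma^1$ is finite and additive over two subsystems with one letter on each side. However, the mixed cumulant of the two left variables is $1$.

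\end{document}
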